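\documentclass[12pt]{amsart}
\usepackage{amssymb,euscript,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ka}{\mathfrak k}
\newcommand{\el}{\mathfrak l}
\newcommand{\te}{\mathfrak t}
\newcommand{\ce}{\mathfrak c}
\newcommand{\es}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\tri}{\mathfrak{sl}_2}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\D}{\EuScript D}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

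\title{Isolated zeros and simple roots in mixed gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Involution, nilpotent orbit, weighted Dynkin diagram, Satake diagram}
\subjclass[2020]{17B08, 17B70}

\begin{abstract}
Let $\g=\g_0\oplus\g_1$ be a $\BZ_2$-graded complex semisimple Lie algebra and $e$ a
regular nilpotent element of $\g_0$. A theorem of Panyushev says that the zeros of the
weighted Dynkin diagram of $e$ in $\g$ are isolated and that the nilradical of $\g^e$ has
dimension at most $2\,\rk(\g_0)$. We prove this theorem, together with its consequences for
Satake diagrams, by a short argument with roots. The main point is that, in each positive
degree, $\g_1$ is spanned by simple root vectors of a reductive subalgebra sharing a Cartan
subalgebra with $\g_0$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a connected semisimple complex algebraic group $G$, with Lie algebra $\g$, and an
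involution $\sigma$ of $\g$, with eigenspace decomposition $\g=\g_0\oplus\g_1$. Take a
regular nilpotent element $e$ of $\g_0$ and an $\tri$-triple $\{e,h,f\}\subset\g_0$. The
main theorem of Panyushev's article~\cite{P} describes $e$ as an element of $\g$. For simple
$\g$, it makes two assertions~\cite[Theorem\,3.5]{P}:

(a) \ $[\g^h,\g^h]$ is a sum of copies of $\tri$, so that no two zeros of the weighted
Dynkin diagram $\D(e)$ are adjacent;

(b) \ $\dim\g^e_{\sf nil}\le 2\,\rk(\g_0)$, and equality forces $\g_0$ to be semisimple.

\noindent
Its principal application~\cite[Propositions\,3.9 and\,6.1]{P} is the following:

(c) \ if $G{\cdot}e$ meets the $(-1)$-eigenspace of an involution $\tau$, then the black
nodes of the Satake diagram $\Sat(\tau)$ are zeros of $\D(e)$ and are isolated. For even
$e$, this covers two involutions $\check\sigma$ and $\sigma\check\sigma$ built from $\sigma$
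and $h$.

The proofs in~\cite{P} are the only ones known to us. There, (a) is reduced to the
description, quoted without proof, of the semisimple Lie algebras having an involution with
abelian fixed-point subalgebra. The proof of (b) has two cases, which come from the
maximality of symmetric subalgebras in simple Lie algebras. In both cases the estimate is
supplied by a dense orbit, whose existence follows from Vinberg's lemma and the finiteness of
the number of nilpotent orbits. In (c), Luna's slice theorem shows that the black nodes are
isolated, and Antonyan's theorem~\cite{A} locates them.

We prove (a)--(c) without any of these results, without a division into cases, and for all
semisimple $\g$. As in~\cite{P}, we start from the fact that $\te=\g_0^h$ is a Cartan
subalgebra of $\g_0$. Then (a) is a comparison of signs: $\sigma$ acts as $-1$ on every root
space of $\g^h$, so a sum of two roots of $\g^h$ is never a root. For (b), we observe that
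the weights of $\te$ in any positive $h$-degree of $\g_1$ are \emph{simple roots} of a
reductive subalgebra. They are therefore linearly independent, and (b) becomes a dimension
count in $\te$, see Section~\ref{sect:mixed}. Finally, (c) follows from (a) by computing
$\D(e)$ and $\Sat(\tau)$ with the same simple roots, see Section~\ref{sect:satake}.

Several ingredients have earlier sources. The subalgebras $\el_m$ used below are of the kind
that occurs in Vinberg's theory of carrier algebras~\cite{V}, and Lemma~\ref{lm:simple} is
modelled on the principal carrier algebras, whose component of degree zero is toral
(cf.~\cite{DFG}). The algebra $\el_2$ appears in~\cite[Section\,3.2]{dG}, where it serves to
obtain a dense orbit from Vinberg's finiteness theorem, and in~\cite[Section\,6]{P} as
$\g^{\sigma\check\sigma}$. The first half of Lemma~\ref{lm:sign} is classical,
cf.~\cite[Lemma\,8.1]{Kac}. The argument for (c) begins as in~\cite{P} and ends with the easy
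half of the known criterion for matching a weighted Dynkin diagram with a Satake diagram,
see~\cite{A}, \cite[Proposition\,1.16]{Se}, and~\cite[Theorem\,7.4]{O}. We reprove that half
and claim no novelty for it.

\underline{Main notation}. The centraliser in $\g$ of an element $x$ is $\g^x$, that of a
subset $M$ is $\z_\g(M)$, and $\z(\ka)$ is the centre of a Lie algebra $\ka$. The root space
of a root $\gamma$ is $\g_\gamma$. An involution is an automorphism $\tau$ with $\tau^2=1$,
and $\g_1^{(\tau)}$ is its $(-1)$-eigenspace. We allow the zero $\tri$-triple, which occurs
when $\g_0$ is abelian.

\section{Preliminaries on $\tri$-triples and Satake diagrams}
\label{sect:prelim}

\noindent
An $\tri$-triple $\{e,h,f\}$ gives the grading $\g=\bigoplus_{i\in\BZ}\g(i)$ by the
eigenvalues of $\ad h$. The element $h$ is a \emph{characteristic} of $e$, and $e$ is
\emph{even} if $\g(i)=0$ for all odd $i$. Here are the standard facts that we need.

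\begin{itemize}
\item[\sf (i)] The fixed points of an automorphism of $\g$ of finite order form a subalgebra
that is reductive in $\g$, and so does the centraliser of a toral
subalgebra~\cite[Ch.\,VII, \S\,1.5]{B}.

\item[\sf (ii)] Two nilpotent elements are $G$-conjugate if and only if their
characteristics are~\cite[3.4]{CM}. The diagram $\D(e)$ has the labels $\alpha(s)$, where
$\alpha$ runs over the simple roots and $s$ is the dominant conjugate of $h$. Any Cartan
subalgebra and any positive system may be used.

\item[\sf (iii)] The nilradical $\g^e_{\sf nil}$ of $\g^e$, i.e., the Lie algebra of the
unipotent radical of the stabiliser of $e$, is $\g^e\cap\bigoplus_{i\ge1}\g(i)$
\cite[3.4,\,3.7]{CM}. Each nontrivial simple $\tri$-summand of $\g$ contributes one dimension
to this space and one to $\g(1)\oplus\g(2)$. So
$\dim\g^e_{\sf nil}=\dim\g(1)+\dim\g(2)$.

\item[\sf (iv)] In a reductive Lie algebra $\ka$, a sum of nonzero simple root vectors, one
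for each simple root, is regular nilpotent, and all regular nilpotent elements are conjugate.
Such a sum has as a characteristic the element of the Cartan subalgebra of $[\ka,\ka]$ on
which all simple roots equal $2$~\cite[Section\,5]{Ko}.

\item[\sf (v)] For an involution $\tau$, a nonzero nilpotent $e'\in\g_1^{(\tau)}$ lies in an
$\tri$-triple $\{e',h',f'\}$ with $f'\in\g_1^{(\tau)}$~\cite[Proposition\,4]{KR}.
\end{itemize}

We also recall how $\Sat(\tau)$ is defined, see~\cite{Sp}. Take a \emph{Cartan subspace}
$\ce\subset\g_1^{(\tau)}$, that is, a maximal subspace of commuting semisimple elements. A
Cartan subalgebra $\h'\supset\ce$ is $\tau$-stable, with $(-1)$-eigenspace $\ce$. Call a
positive system for $(\g,\h')$ \emph{adapted} if $\tau$ sends each positive root that does
not vanish on $\ce$ to a negative root. For an adapted system, the black nodes of
$\Sat(\tau)$ are the simple roots vanishing on $\ce$. They do not depend on the choices made.
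The arrows of $\Sat(\tau)$ play no role below.

\section{Simple roots in mixed gradings}
\label{sect:mixed}

\noindent
From here on, $e$ is regular nilpotent in $\g_0$ and $\{e,h,f\}\subset\g_0$. Put
$\g_j(i)=\g_j\cap\g(i)$ and $d_j(i)=\dim\g_j(i)$. These spaces form the \emph{mixed grading}
of~\cite{P}. By {\sf (i)} and {\sf (iv)}, $\te:=\g_0(0)$ is a Cartan subalgebra of $\g_0$,
it is toral in $\g$, and
\begin{equation}\label{eq:g0}
  \g_0(i)=0 \ \text{ for odd } i, \qquad d_0(2)=\rk([\g_0,\g_0]).
\end{equation}

\begin{lm}\label{lm:sign}
The centraliser $\h=\z_\g(\te)$ is a Cartan subalgebra of $\g$. If a root $\gamma$ of
$(\g,\h)$ vanishes on $h$, then $\g_\gamma\subset\g_1$.
\end{lm}
\begin{proof}
The algebra $\h$ is reductive and contains a Cartan subalgebra of $\g$. We have
$\h=\te\oplus(\h\cap\g_1)$ with $\te$ central, whence $[\h,\h]\subset\h\cap\g_0=\te$. Being
semisimple and central, $[\h,\h]$ is zero. So $\h$ is a Cartan subalgebra, and no root
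vanishes on $\te$. If $\gamma(h)=0$, then
$\g_\gamma=[\te,\g_\gamma]\subset[\te,\te\oplus\g_1(0)]\subset\g_1$.
\end{proof}

For an integer $m\ge1$, set
\[
  \el_m=\bigoplus_{n\in\BZ}\g_{\bar n}(mn), \qquad\text{where } \bar n=n \bmod 2 .
\]

\begin{lm}\label{lm:simple}
The space $\el_m$ is a reductive subalgebra with Cartan subalgebra $\te$, in which $h$ is
regular. For the positive system defined by $h$, the space $\g_1(m)$ is a sum of simple root
spaces of $\el_m$.
\end{lm}
\begin{proof}
The automorphism $\sigma\circ\exp(\frac{\pi\sqrt{-1}}{m}\,\ad h)$ has finite order, and its
fixed points form $\el_m$. So $\el_m$ is reductive. The centraliser of $h$ in $\el_m$ is the
abelian algebra $\te$, which is therefore a Cartan subalgebra. Each positive root is at least
$m$ on $h$, so a root equal to $m$ on $h$ is not a sum of two positive roots.
\end{proof}

\begin{thm}\label{thm:main}
Let $\g$ be semisimple, $e$ a regular nilpotent element of $\g_0$, and
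$\{e,h,f\}\subset\g_0$ an $\tri$-triple.
\begin{enumerate}
\item No two zeros of\/ $\D(e)$ are adjacent. If $k$ is their number, then
$[\g^h,\g^h]\simeq(\tri)^k$ and $\dim\g^h=\rk(\g)+2k$.
\item We have $\dim\g^e_{\sf nil}\le 2\,\rk(\g_0)-\dim\z(\g_0)$. In particular,
$\dim\g^e_{\sf nil}\le 2\,\rk(\g_0)$, with equality only if $\g_0$ is semisimple.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Choose simple roots of $(\g,\h)$ for which $h$ is dominant. If $\alpha$ and $\beta$ were
adjacent zeros, then $\alpha+\beta$ would be a root vanishing on $h$, and
Lemma~\ref{lm:sign} would give
\[
  0\ne\g_{\alpha+\beta}=[\g_\alpha,\g_\beta]\subset\g_1\cap[\g_1,\g_1]=0 .
\]
So the zeros are isolated. They are the simple roots of the Levi subalgebra $\g^h$, which
gives the other two assertions.

(2) By Lemma~\ref{lm:simple} for $m=1$, the subspace $\es=[\g_1(1),\g_1(-1)]$ of $\te$
contains $d_1(1)$ simple coroots of $\el_1$. Hence $\dim\es\ge d_1(1)$. By the same lemma for
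$m=2$, the weights of $\te$ in $\g_1(2)$ are $d_1(2)$ linearly independent forms. These forms
vanish on $\es$, because $[\g_1(\pm1),\g_1(2)]\subset\g_0(2\pm1)=0$. Therefore
$d_1(1)+d_1(2)\le\dim\te$. Now {\sf (iii)} and~\eqref{eq:g0} yield
\[
  \dim\g^e_{\sf nil}=d_0(2)+d_1(1)+d_1(2)\le\rk([\g_0,\g_0])+\rk(\g_0). \qedhere
\]
\end{proof}

\begin{ex}
Let $\g=\mathfrak{sl}_3\oplus\mathfrak{sl}_3$ and
$\g_0=\mathfrak{gl}_2\oplus\mathfrak{so}_3$. Then $\dim\te=3$, $d_0(2)=2$, $d_1(1)=2$, and
$d_1(2)=1$. So $\g_1(1)$ and $\g_1(2)$ are both nonzero, and the first bound in (2) is
attained: $\dim\g^e_{\sf nil}=5=2\cdot3-1$.
\end{ex}

\section{Black nodes of Satake diagrams}
\label{sect:satake}

\noindent
We keep the assumptions of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:satake}
Let $\tau$ be an involution of $\g$ such that $G{\cdot}e$ meets $\g_1^{(\tau)}$. Then every
black node of\/ $\Sat(\tau)$ is a zero of\/ $\D(e)$, and no two black nodes are adjacent.
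\end{thm}
\begin{proof}
By Theorem~\ref{thm:main}(1), only the first assertion needs proof, and it is trivial for
$e=0$. Otherwise, take $e'\in G{\cdot}e\cap\g_1^{(\tau)}$ and a triple $\{e',h',f'\}$ as in
{\sf (v)}. The element $s=e'+f'\in\g_1^{(\tau)}$ is conjugate to $h'$ under $SL_2$, hence to
$h$ under $G$. So $s$ is semisimple, with integral eigenvalues.

Choose a Cartan subspace $\ce\ni s$ and a Cartan subalgebra $\h'\supset\ce$. The real span
$\h'_\BR$ of the coroots is $\tau$-stable, so $\ce\cap\h'_\BR$ spans $\ce$. Take a basis of
$\ce\cap\h'_\BR$ that begins with $s$, extend it to a basis of $\h'_\BR$, and order the roots
lexicographically by their values on this basis. The resulting positive system is adapted,
since $\tau=-1$ on $\ce$. It also makes $s$ dominant, so the labels of $\D(e)$ are the values
of its simple roots on $s$. A black node vanishes on $\ce$, and hence on $s$.
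\end{proof}

Suppose that $e$ is even in $\g$, as is assumed throughout~\cite[Section\,6]{P}. The
involution $\check\sigma$ introduced there acts on $\g(2i)$ as $(-1)^i$.

\begin{cl}
If $e$ is even in $\g$, then $\check\sigma$ is inner and commutes with $\sigma$. In each of\/
$\Sat(\check\sigma)$ and $\Sat(\sigma\check\sigma)$, the black nodes are isolated and are
zeros of\/ $\D(e)$.
\end{cl}
\begin{proof}
We have $\check\sigma=\exp(\frac{\pi\sqrt{-1}}{2}\,\ad h)$ and $\sigma(h)=h$, which proves
the first assertion. Both $\check\sigma$ and $\sigma\check\sigma$ send $e$ to $-e$, so
Theorem~\ref{thm:satake} applies to them.
\end{proof}

\begin{rmk}
Lemma~\ref{lm:simple} also settles the extreme case $d_1(m)=\rk(\g_0)$. Here $\el_m$ is
semisimple and all its simple roots equal $m$ on $h$. By {\sf (iv)}, $2h/m$ is a
characteristic of a sum of simple root vectors of $\el_m$, and this sum lies in $\g_1(m)$.
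For $m=2$, it follows from {\sf (ii)} that $G{\cdot}e$ meets $\g_1$. Then
Theorem~\ref{thm:satake} applies to $\tau=\sigma$, which is~\cite[Corollary\,3.10]{P}. For
$m=4$, we see that $\frac12\D(e)$ is again a weighted Dynkin diagram. This is the case
of~\cite[Theorem\,5.1(1)]{P} in which $e$ is regular in $\g_0$.
\end{rmk}

\end{document}
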